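# Fock model and Segal–Bargmann transform for all unitary highest weight representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple Hermitian Lie group, not necessarily of tube type. We realize every irreducible unitary lowest weight representation of $G$ on the space of all square integrable holomorphic sections of a vector bundle over a nilpotent $K_{\mathbb C}$-orbit. The minimal $K$-type is arbitrary, and singular representations are included. The density is positive definite and is given by an operator-valued K-Bessel function. The Lie algebra acts by differential operators of order at most two. We also find the reproducing kernel and the Segal–Bargmann transform.

## Introduction

In Bargmann's realization of the canonical commutation relations, the creation operators are multiplications and the inner product is an integral against a positive weight. Hilgert, Kobayashi, Möllers and Ørsted [HKMØ] found such a realization for the minimal representation of a Hermitian group of tube type. Möllers [M] extended it to all unitary highest weight representations of scalar type of those groups, taking as Fock space the closure of the polynomials.

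We remove both restrictions, tube type and scalar type, and show that the Fock space contains every square integrable holomorphic section. The proofs do not use the classification of unitary highest weight modules. We work with lowest weights; complex conjugation gives the other case.

Let $G$ be simply connected, with $\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+$, and put $V=\mathfrak p^-$. Let $(\pi,\mathcal H)$ be a non-trivial irreducible unitary lowest weight representation with minimal $K$-type $(\tau,W)$. Its Harish-Chandra module is a quotient
$$\mathcal H_K=\mathcal M/\mathcal R,\qquad \mathcal M=\mathcal P(V)\otimes W,$$
of the $W$-valued polynomials on $V$. Its support is the closure of one $K_{\mathbb C}$-orbit $\mathbb X\subset V$. The spaces
$$\mathcal N_\xi=\{F(\xi):F\in\mathcal R\},\qquad \mathcal E_\xi=W/\mathcal N_\xi$$
define a homogeneous holomorphic vector bundle $\mathcal E\to\mathbb X$.

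### The Fock space

In (2.2) we define a smooth positive measure $\nu$ on $\mathbb X$ and a smooth $K$-equivariant function $\omega:\mathbb X\to\operatorname{End}W$. Set
$$\mathcal F(\mathbb X,\mathcal E)=\Big\{F\in\mathcal O(\mathbb X,\mathcal E):\int_{\mathbb X}\langle\omega F,F\rangle\,d\nu<\infty\Big\}.$$

**Theorem A** (Theorems 2.2, 2.6 and 2.7).

1. Each $\omega(\xi)$ is positive semidefinite with kernel $\mathcal N_\xi$. Thus $\omega$ is a Hermitian metric on $\mathcal E$.
2. The invariant inner product on $\mathcal H_K$ is $\int_{\mathbb X}\langle\omega F,F'\rangle\,d\nu$.
3. $\mathcal H_K$ is dense in $\mathcal F(\mathbb X,\mathcal E)$.
4. The reproducing kernel $\mathbb K$ is the Bessel series (2.9). Every element of $\mathcal F(\mathbb X,\mathcal E)$ is induced by an entire function $V\to W$.

### The Fock model

Theorem A and formula (1.3) below give the following.

**Theorem B.** The representation $\pi$ is realized on $\mathcal F(\mathbb X,\mathcal E)$, and its $K$-finite vectors are the polynomial sections. The group $K$ acts geometrically, $\mathfrak p^+$ acts by multiplication with linear functions, and $\mathfrak p^-$ acts by second order Bessel operators.

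The range is optimal, since a lowest weight module whose invariant form is given by a positive measure is unitarizable.

### The Segal–Bargmann transform

The Schrödinger model is a space $\mathcal S$ of sections of $\mathcal E$ over a real submanifold $\Xi\subset\mathbb X$, square integrable for an operator-valued measure $\rho$ (Section 3).

**Theorem C.** The formula
$$\mathbb Bf(\eta)=e^{-\operatorname{tr}\eta}\int_\Xi e^{-\frac12\operatorname{tr}\xi}\,\mathbb K(\eta,\xi)\,d\rho(\xi)f(\xi)$$
defines a unitary intertwining operator $\mathcal S\to\mathcal F(\mathbb X,\mathcal E)$.

The main difficulty is positivity. The Cauchy–Szegő formula expresses $\omega$, up to similarity, as a product of two positive matrices: a K-Bessel integral and the density of the Schrödinger model. Hence $\omega$ has non-negative eigenvalues. The symmetry of the invariant form then forces $\omega$ to be Hermitian.

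### Related work

Schrödinger models are due to Vergne–Rossi [VR] for scalar type, and to Clerc [C] and Hilgert–Neeb [HN] for vector-valued representations on tube domains. See Ding [D] for the holomorphic discrete series on Siegel domains of type II. Section 1 derives these models in the form we need. The algebraic facts recovered there, about the support of $\mathcal H_K$ and about $\mathcal E$, go back to Joseph [J]; see also Yamashita [Y].

Gaussian models for the classical representations occurring in compact dual pairs are in Kashiwara–Vergne [KV]. Fujii–Funahashi [FF] treat a family of representations of $U(N,1)$. Scalar radial measures on the orbits $\mathbb X$ are studied in [EU], and scalar Bessel operators on Jordan pairs in [MS]. The characterization of the inner product by adjointness of Bessel operators, and the shape of $\mathbb B$, come from [HKMØ, M].

**Notation.** Inner products are linear in the first variable, and $\operatorname{Tr}$ is the trace on $W$. The constants $C,\kappa$ may change from line to line.

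## 1. The Schrödinger model for lowest weight representations

### 1.1. Jordan triples and related groups

We use the standard structure theory from [L, FK1]. Let $K\subset G$ be the analytic subgroup for $\mathfrak k$, and $K_{\mathbb C}$ its complexification. Let $X\mapsto X^*$ be the antilinear antiautomorphism of $\mathfrak g_{\mathbb C}$ equal to $-1$ on $\mathfrak g$. The space $V$ is a Hermitian Jordan triple with product $\{x,y,z\}=D(x,y)z$, and tripotents satisfy $\{c,c,c\}=2c$.

Write $B_z$ for $z\in V$ viewed in $\mathfrak g_{\mathbb C}$, and put
$$E_z=B_z^*,\qquad H(z,y)=[B_z,E_y],\qquad H_z=H(z,z).$$
Then $H(z,y)$ acts on $V$ by $-D(z,y)$. The Peirce spaces of a tripotent $c$ are $V_2(c),V_1(c),V_0(c)$. The $K$-invariant inner product $(\cdot|\cdot)$ gives minimal tripotents length one.

Fix a frame $c_1,\dots,c_r$, and put $e=\sum c_i$, $V_i=V_i(e)$ and $\operatorname{tr}\xi=(\xi|e)$. Then $V_2=J\oplus iJ$ for a Euclidean Jordan algebra $J$ with cone $\Omega$, determinant $\Delta$ and Peirce constant $d$. We take $d=2$ if $r=1$. With $n=\dim V$ and $\dim V_1=rb$, we have $n/r=1+(r-1)d/2+b$. Tube type means $b=0$.

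Each $\xi\in V$ is $K$-conjugate to some $\sum a_ic_i$ with $a_1\ge\dots\ge a_r\ge0$. The elements of rank $k$ form a $K_{\mathbb C}$-orbit $\mathbb X_k$. Put $\Omega_k=\mathbb X_k\cap\overline\Omega$.

For $u\in\Omega$ let
$$\ell(u)=\exp\big(-\tfrac12H(\log u,e)\big),\qquad\text{so that}\qquad \ell\Big(\sum u_ic_i\Big)=\prod u_i^{-H_{c_i}/2}.$$
This element acts on $J$ by the quadratic representation of $u^{1/2}$. Let $M=K_e$. The group $L=\ell(\Omega)M$ is transitive on each $\Omega_k$, and $\Delta(gx)=\chi(g)\Delta(x)$ defines a character of $L$. The eigenspaces of $\operatorname{ad}H_e$ on $\mathfrak k_{\mathbb C}$ for $-1,0,1$ are $\mathfrak n^*,\mathfrak l_{\mathbb C},\mathfrak n$, where
$$\mathfrak n=\{X_y:=H(y,e)\mid y\in V_1\}$$
is abelian. Put $\mathsf n_y=\exp X_y$.

Let $m_k$ be the Riesz measure on $\Omega_k$ with $m_k(gA)=\chi(g)^{kd/2}m_k(A)$. In the eigenvalues $x_1\ge\dots\ge x_k>0$, its density is a multiple of
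$$\prod_i x_i^{(r-k+1)d/2-1}\prod_{i<j}(x_i-x_j)^d\tag{1.1}$$
(see [HKM]). We also use Gindikin's criterion [FK1, Ch. VII]: for the generalized power function $\Delta_{\mathbf s}$,
$$\int_\Omega e^{-\operatorname{tr}x}\Delta_{\mathbf s}(x)\Delta(x)^{-\dim J/r}dx<\infty\iff s_j>(j-1)\tfrac d2\ \text{ for all }j.\tag{1.2}$$

### 1.2. Lowest weight modules and Bessel operators

The generalized Verma module $\mathcal M$ carries the actions
$$E_zF=(\xi|z)F,\qquad (gF)(\xi)=\tau(g)F(g^{-1}\xi),\qquad B_zW=0.$$
Let $(\epsilon_\alpha)$ be an orthonormal basis of $V$, with holomorphic derivatives $\partial_\alpha$. The commutation relations give, for scalar $f$,
$$B_z(fF)=fB_zF+\sum_\alpha(\partial_\alpha f)H(z,\epsilon_\alpha)F+(B_z^0f)F,\tag{1.3}$$
where
$$B_z^0=\tfrac12\sum_{\alpha,\beta}(\xi|\{\epsilon_\alpha,z,\epsilon_\beta\})\,\partial_\alpha\partial_\beta .$$
We use (1.3) to define $B_z(fF)$ for smooth $f$ as well.

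The invariant form $\langle\cdot,\cdot\rangle$ on $\mathcal M$ extends the inner product of $W$ and is positive semidefinite. Its radical is $\mathcal R$. Since $B_z\mathcal R\subset\mathcal R$, formula (1.3) defines a differential operator on $\mathcal E$.

Let $\lambda$ be the least eigenvalue of $H_c$ on $W$, for a minimal tripotent $c$. It does not depend on $c$. Since $\langle H_cv,v\rangle=\|E_cv\|^2$ for $v\in W$, we have $\lambda\ge0$.

**Lemma 1.1.** Let $T$ be a finite sum of derivatives of complex measures $\mu$ on a Euclidean space, each with $\int e^{\varepsilon|x|}d|\mu|<\infty$ for some $\varepsilon>0$. If $T$ annihilates all polynomials, then $T=0$.

*Proof.* The Fourier transform of $T$ is real analytic and has zero Taylor series at the origin. ∎

### 1.3. Decomposition over the cone

The operator $B_e$ is locally nilpotent on $\mathcal M$. Define
$$(F,F')=\langle e^{B_e}F,e^{B_e}F'\rangle .$$
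This form is also positive semidefinite with radical $\mathcal R$. For $t\in J$ and $y\in V_1$, conjugation by $e^{B_e}$ acts by
$$\begin{aligned}E_t&\mapsto E_t+H(t,e)+B_t,& H(t,e)&\mapsto H(t,e)+2B_t,\\ E_y&\mapsto E_y+H(e,y),& X_y&\mapsto X_y+B_y.\end{aligned}$$
Hence, for $(\cdot,\cdot)$, the operator $E_t$ is symmetric, $H(t,e)-E_t$ is skew-symmetric, and $X_y$ is adjoint to $E_y$.

**Proposition 1.2.** There are an integer $k$ and positive semidefinite forms $(\cdot,\cdot)_x$ on $\mathcal M$, smooth in $x\in\Omega_k$, such that
$$(F,F')=\int_{\Omega_k}(F,F')_x\,e^{-\operatorname{tr}x}dm_k(x),\tag{1.4}$$
$$(gF,gF')_{gx}=\chi(g)^{-kd/2}(F,F')_x\qquad(g\in L),\tag{1.5}$$
$$(E_tF,F')_x=(x|t)(F,F')_x,\qquad (E_yF,F')_x=(F,X_yF')_x.\tag{1.6}$$
The integral (1.4) still converges absolutely with $e^{-\varepsilon\operatorname{tr}x}$ in place of $e^{-\operatorname{tr}x}$, for any $\varepsilon>0$. If $k=r$, then $\lambda>(r-1)d/2$.

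*Proof.* The elements $E_t+H(t,e)+B_t$, $t\in J$, commute and lie in $i\mathfrak g$. Let $\mathsf P$ be their joint spectral measure on $J$, and put
$$\mu_{F,F'}=\langle\mathsf P(\cdot)e^{B_e}F,e^{B_e}F'\rangle .$$
These measures have exponential moments, because $K$-finite vectors are analytic. Comparing moments and applying Lemma 1.1 gives the analogue of (1.6) for $\mu$.

For $X=H(t,e)$, the same argument turns the skew-symmetry of $X-E_t$ into
$$\int\big(Xf-2(x|t)f\big)\,d\mu_{F,F'}+\int f\,(d\mu_{XF,F'}+d\mu_{F,XF'})=0,\qquad f\in C_c^\infty(J).$$
Put $\tilde\mu=e^{\operatorname{tr}}\mu$. Since $X\operatorname{tr}=2(x|t)$, integration along $\exp\mathbb RX$ gives
$$\tilde\mu_{gF,gF'}(gA)=\tilde\mu_{F,F'}(A)$$
for $g\in\ell(\Omega)$. For $g\in M$ this is clear, so it holds on $L$.

In particular $\int e^{-(x|u)}d\tilde\mu_{F,F}=(\ell(u)F,\ell(u)F)$ for $u\in\Omega$. For a primitive idempotent $c$, this grows at most polynomially along $u=e+sc$, $s\to\infty$. So the support lies in $\{(x|c)\ge0\}$ for every $c$, that is, in $\overline\Omega$.

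Let $T\subset L$ be the triangular group. Its Lie algebra is spanned by the $H_{c_i}$ and the $H(z,c_i)$ with $z\in J_{ij}$, $i<j$. The lowest eigenspace of $H_e$ in $W$ is irreducible under $\mathfrak l_{\mathbb C}$. Choose a $T$-eigenvector $v_0$ in it. Then $v_0$ generates $W$ under $\mathfrak l_{\mathbb C}+\mathfrak n$.

The restrictions of $\tilde\mu_{v_0,v_0}$ to the various $\Omega_j$ transform under $T$ by one character. As $T^*$ is transitive on $\Omega$, their Laplace transforms are proportional. The restrictions are mutually singular, so only one is non-zero, say that for $j=k$.

For $j\ne k$, the subspace $\{F:\mu_{F,F}(\Omega_j)=0\}$ is stable under $L$. By the analogue of (1.6) and Cauchy–Schwarz, it is also stable under $\mathfrak n$ and $\mathfrak p^+$. It contains $v_0$, so it is all of $\mathcal M$. Thus $\tilde\mu$ is an equivariant measure on the homogeneous space $\Omega_k$. Its density with respect to $m_k$ is therefore smooth and equivariant, and is the required family of forms.

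Suppose $k=r$. Then $\tilde\mu_{v_0,v_0}$ is a positive multiple of $\Delta_{\mathbf s}\Delta^{-\dim J/r}dx$, where $H_{c_i}v_0=s_iv_0$. Now $\operatorname{ad}H_{c_r}$ is non-negative on $\mathfrak n$ and on the Lie algebra of $T^*$, so $s_r=\lambda$. Apply (1.2). ∎

### 1.4. The fibres

For $x\in\Omega_k$, the operator $R(x)=D(x,e)|_{V_1}$ is positive semidefinite. Let $\gamma_x$ be the Gaussian probability measure proportional to $e^{-(R(x)y|y)}dy$ on its range. Note that
$$(\mathsf n_yF)(x)=\tau(\mathsf n_y)F(x+R(x)y).$$

**Proposition 1.3.** There is a positive semidefinite $S(x)\in\operatorname{End}W$ with
$$\langle S(x)v,v\rangle=\min\{(F,F)_x:F(x)=v\},$$
and
$$(F,F')_x=\int\big\langle S(x)(\mathsf n_yF)(x),(\mathsf n_yF')(x)\big\rangle\,d\gamma_x(y).\tag{1.7}$$

*Proof.* Work modulo the radical of $(\cdot,\cdot)_x$. There $[X_y,E_{y'}]=(R(x)y|y')$. If $R(x)y=0$, then $X_y$ is normal and locally nilpotent, so $X_y=E_y=0$.

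Choose a basis $y_i$ of the range of $R(x)$ with $(R(x)y_i|y_j)=\delta_{ij}$. The $X_{y_i}$ and $E_{y_i}$ satisfy the canonical commutation relations, and the $X_{y_i}$ are locally nilpotent. Hence, in multi-index notation,
$$\Pi=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}E^\beta X^\beta$$
is the orthogonal projection onto $\bigcap\ker X_{y_i}$, and
$$1=\sum_\beta\frac1{\beta!}E^\beta\Pi X^\beta,\qquad \Pi E_{y_i}=0.$$
So $\Pi F$ depends only on $F(x)$. Put $\langle S(x)v,v'\rangle=(\Pi v,\Pi v')_x$. Then
$$(F,F')_x=\sum_\beta\frac1{\beta!}\big\langle S(x)(X^\beta F)(x),(X^\beta F')(x)\big\rangle ,$$
which is (1.7). The minimum is attained at $F=\Pi v$. ∎

By (1.5),
$$\tau(g)^*S(gx)\tau(g)=\chi(g)^{-kd/2}S(x),\qquad g\in L.\tag{1.8}$$
A polynomial $F$ lies in $\mathcal R$ if and only if all $(F,F)_x$ vanish. Consequently $\mathcal N_x\subset\ker S(x)\ne W$. By (1.7), polynomials vanishing on $\mathbb X_k$ lie in $\mathcal R$. Thus $\mathbb X=\mathbb X_k$, and $k\ge1$ because $\pi$ is non-trivial.

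Let $c$ be the support idempotent of $x$. Put
$$W_c=\{v\in W:H(y,z)v=\lambda(y|z)v\ \text{ for all }y,z\in V_0(c)\}.$$
In particular $W_e=W$. Let $K_0\subset K$ be the analytic subgroup whose complexified Lie algebra is spanned by these $H(y,z)$. It fixes $x$, acts on $W_c$ by a character, and is transitive on the maximal tripotents of $V_0(c)$. Therefore
$$K_x=K_0M_x.\tag{1.9}$$

**Lemma 1.4.**

1. $\mathcal N_x^\perp\subset W_c$, and $\lambda=kd/2$ if $k<r$.
2. $S(x)$ commutes with $\tau(K_x)$.
3. $\ker S(x)=\mathcal N_x$.

*Proof.* (1) Let $c'\in V_0(c)$ be a minimal tripotent. It is normal to $\mathbb X_k$ at $x$, so some polynomial $p$ vanishing on $\mathbb X_k$ has $dp_x=(\cdot|c')$. For $v\in W$ we have $B_{c'}(pv)\in\mathcal R$. Evaluating (1.3) at $x$ shows that $H_{c'}$ acts on $\mathcal E_x$ by a scalar.

The positive eigenspaces of $\operatorname{ad}H_{c'}$ in $\mathfrak k_{\mathbb C}$ annihilate $x$, and hence preserve $\mathcal N_x$. They generate $W$ from the $\lambda$-eigenspace of $H_{c'}$. Since $\mathcal N_x\neq W$, the scalar is $\lambda$. As $H_{c'}$ is self-adjoint and preserves $\mathcal N_x$, it equals $\lambda$ on $\mathcal N_x^\perp$.

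The spectral decomposition of $y\in V_0(c)$ and polarization now give $\mathcal N_x^\perp\subset W_c$. If $k<r$, take $c'\in J$ and apply (1.8) to $g=t^{-H_{c'}/2}$, which fixes $x$. This gives $\lambda=kd/2$.

(2) The range of $S(x)$ lies in $W_c$, so $S(x)$ commutes with $K_0$. It commutes with $M_x$ by (1.8). Use (1.9).

(3) By equivariance assume $x=c$. Put $\mathcal N'=\ker S(c)$, and let $Q$ be the connected group with Lie algebra $\mathfrak l_{\mathbb C}+\mathfrak n$. We claim that $Q_c$ preserves $\mathcal N'$.

We have $Q_c=(L_{\mathbb C})_c\exp\{X_y:R(c)y=0\}$. These $X_y$ map $W$ into $\mathcal N'$, by the proof of Proposition 1.3. The Lie algebra of $(L_{\mathbb C})_c$ preserves $\mathcal N'$ by (1.8). Conjugation by $\exp\mathbb RH_c$ retracts $(L_{\mathbb C})_c$ onto its subgroup centralizing the triple $(E_c,H_c,B_c)$. That subgroup is $*$-stable, so each of its components meets $K_c$. The claim follows from (2).

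Thus $qc\mapsto\tau(q)\mathcal N'$ is an algebraic vector bundle over the orbit $Qc$. Given $v\in\mathcal N'$, take a local section through $v$ and clear denominators. We obtain $F\in\mathcal M$ with $F(c)=v$ and $(qF)(c)\in\mathcal N'$ for all $q\in Q$. By (1.5) and (1.7), all $(F,F)_x$ vanish. So $F\in\mathcal R$ and $v\in\mathcal N_c$. ∎

## 2. A Fock space realization

### 2.1. The K-Bessel function and the density

Consider the probability measure
$$d\sigma(u)=\Gamma_\Omega(n/r)^{-1}e^{-\operatorname{tr}u}\Delta(u)^b\,du\quad\text{on }\Omega.$$
Let $x\in\Omega_k$ have support $c$, and let $\operatorname{pr}_c$ be the orthogonal projection onto $W_c$. Define
$$\mathcal K(x)=\int_\Omega\int\operatorname{pr}_c\,\tau\big(\mathsf n_y\ell(u)^2\mathsf n_y^*\big)\operatorname{pr}_c\;e^{-(x|u^{-1})}\,d\gamma_x(y)\,d\sigma(u).\tag{2.1}$$

**Lemma 2.1.** The integral converges and is smooth in $x$ for fixed $c$. It is positive definite on $W_c$ and commutes with $\tau(K_x)$.

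*Proof.* For $y$ in the range of $R(x)$, the element $X_y$ commutes with $H_{e-c}$. So for $v\in W_c$, the vector $v'=\tau(\mathsf n_y)^*v$ lies in the lowest eigenspace of $H_{e-c}$. It depends polynomially on $\bar y$.

Let $u'$ be the $V_2(c)$-component of $u^{-1}$, and $u_0$ the $V_0(c)$-component of $u$. The Gauss decomposition [FK1, Ch. VI] reads $u^{-1}=g(u'+u_0^{-1})$, where $g=\exp H(z,c)$ and $z\in J\cap V_1(c)$. Since $H(z,c)$ lowers the eigenvalue of $H_{e-c}$, the element $g$ fixes $v'$. Hence
$$\langle\tau(\ell(u))^2v',v'\rangle=\Delta(c+u_0)^{-\lambda}\big\langle\tau(\ell(u'+e-c))^{-2}v',v'\big\rangle .$$
As $\lambda\ge0$, this is at most $C\Delta(c+u_0)^{-\lambda}(1+|u'|)^\kappa|v'|^2$.

The factor $e^{-(x|u^{-1})}=e^{-(x|u')}$ absorbs all powers of $|u'|$, locally uniformly in $x$. If $k<r$, then $\Delta(c+u_0)^{-\lambda}$ is $\sigma$-integrable by (1.2), because
$$n/r-\lambda=1+b+(r-k-1)d/2.$$
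This proves convergence and smoothness. Positivity is clear, and the last assertion follows from (1.9). ∎

Put $a=x^{1/2}$ and $g_x=\ell(a+e-c)$. Then $g_xa=x$ and $g_x^{-1}a=c$. Moreover $g_x$ commutes with $K_x=K_a$. For $h\in K$ define
$$\omega(ha)=\tau(hg_x^{-1})\,\mathcal K(x)S(x)\,\tau(hg_x^{-1})^{-1},\qquad \int_{\mathbb X}f\,d\nu=\int_K\int_{\Omega_k}f(hx^{1/2})\,dm_k(x)\,dh.\tag{2.2}$$
Averages over $K$ are taken over its compact image in $GL(V)$; the kernel acts on $W$ by scalars.

The function $\omega$ is well defined by Lemmas 1.4 and 2.1, since the construction is $M$-equivariant and $K$-conjugate points of $\Omega_k$ are $M$-conjugate. The map $(h,a)\mapsto ha$, with $a$ in the open cone of $V_2(c)$, is a submersion onto $\mathbb X$. So $\omega$ and $\nu$ are smooth.

### 2.2. Positivity and the inner product

**Theorem 2.2.** Each $\omega(\xi)$ is positive semidefinite with kernel $\mathcal N_\xi$. Moreover $\int e^{|\xi|}\operatorname{Tr}\omega\,d\nu<\infty$, and
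$$\langle F,F'\rangle=\int_{\mathbb X}\langle\omega F,F'\rangle\,d\nu,\qquad F,F'\in\mathcal M.$$

*Proof.* For $\Psi(\xi,\eta)=\sum_iF_i(\xi)F_i'(\eta)^*\in\operatorname{End}W$, put $\Lambda(\Psi)=\sum_i\langle F_i,F_i'\rangle$. This functional is $K$-invariant. Until the end of the proof we assume that $\Psi$ is $K$-invariant too. By holomorphic continuation,
$$\Psi(g\xi,(g^*)^{-1}\eta)=\tau(g)\Psi(\xi,\eta)\tau(g)^{-1},\qquad g\in K_{\mathbb C}.\tag{2.3}$$

*Step 1: the Cauchy–Szegő formula.* Let $[\cdot,\cdot]$ be the Fischer product, normalized by $[p,e^{(\cdot|z)}]=p(z)$. We claim that for polynomials $p,q$,
$$[p,q]=\int_K\int_\Omega p(he)\,\overline{q(hu)}\,d\sigma(u)\,dh.\tag{2.4}$$
It suffices to take $q=e^{(\cdot|z)}$ with $z$ small. Then the inner integral is $p(he)\Delta(e-(h^{-1}z)_2)^{-n/r}$, where the subscript denotes the $V_2$-component. The second factor is the Cauchy–Szegő kernel of the Shilov boundary $Ke$, which reproduces holomorphic polynomials [FK2]. This proves (2.4).

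Define a polynomial $\widehat F$ by $\langle\widehat F(z),v\rangle=\langle F,e^{E_z}v\rangle$. The map $F\mapsto\widehat F$ is $K$-equivariant. It satisfies
$$\langle F,F'\rangle=[\widehat F,F'],\qquad \langle\widehat F(e),v\rangle=(F,v).$$
Let $(v_j)$ be an orthonormal basis of $W$. By (2.4), the invariance of $\Psi$, and (1.4),
$$\Lambda(\Psi)=\int_\Omega\int_{\Omega_k}\sum_j\big(\Psi(\cdot,u)v_j,v_j\big)_{x'}\,e^{-\operatorname{tr}x'}dm_k(x')\,d\sigma(u).\tag{2.5}$$
The integral converges absolutely, even after multiplication by $e^{(\operatorname{tr}x'+\operatorname{tr}u)/2}$.

*Step 2: change of variables.* Substitute $x=\ell(u)x'$, so that $\operatorname{tr}x'=(x|u^{-1})$. By (1.5) and (2.3), the inner integrand becomes
$$\sum_j\big(\Psi(\cdot,e)\tau(\ell(u))v_j,\ \tau(\ell(u))v_j\big)_x\,e^{-(x|u^{-1})}dm_k(x).$$
Since $\mathsf n_y^*e=e$, equation (2.3) also gives $\mathsf n_y(\Psi(\cdot,e)v)=\Psi(\cdot,e)\tau(\mathsf n_y)v$. By (1.7), the sum over $j$ therefore equals
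$$\int\operatorname{Tr}\Big(S(x)\Psi(x,e)\,\tau\big(\mathsf n_y\ell(u)^2\mathsf n_y^*\big)\Big)d\gamma_x(y).$$

*Step 3: passage to the diagonal.* Apply (2.3) to $g=t^{-H_{e-c}/2}$. Lemma 1.4(1) gives
$$S(x)\Psi\big(x,c+t^{-1}(e-c)\big)=S(x)\Psi(x,e)\,t^{(H_{e-c}-(r-k)\lambda)/2}.$$
The right side involves only non-negative powers of $t$, and the left side converges as $t\to\infty$. So both sides are constant, and $S(x)\Psi(x,e)=S(x)\Psi(x,c)$.

The matrix $\Psi(x,c)$ commutes with $K_0$, hence with $\operatorname{pr}_c$. It equals $\tau(g_x)\Psi(a,a)\tau(g_x)^{-1}$. Integrating first in $u$, we get
$$\Lambda(\Psi)=\int_{\Omega_k}\operatorname{Tr}\big(\mathcal K(x)S(x)\Psi(x,c)\big)dm_k(x)=\int_{\mathbb X}\operatorname{Tr}\big(\omega(\xi)\Psi(\xi,\xi)\big)d\nu(\xi).\tag{2.6}$$
Also $|a|^2=(x'|u)\le\operatorname{tr}x'\operatorname{tr}u$, so $|a|\le(\operatorname{tr}x'+\operatorname{tr}u)/2$. Thus the last integrand remains integrable after multiplication by $e^{|\xi|}$.

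*Step 4: positivity.* Suppose that $\Psi(\xi,\eta)^*=\Psi(\eta,\xi)$. Then $\Lambda(f\Psi)$ is real for every real $K$-invariant polynomial $f(\xi,\bar\xi)$. So the $K$-invariant measure $\operatorname{Im}\operatorname{Tr}(\omega\Psi)\,\nu$ annihilates all polynomials. By Lemma 1.1 it vanishes.

Every Hermitian matrix commuting with $\tau(K_a)$ is the value $\Psi(a,a)$ of such a $\Psi$. To see this, extend the matrix equivariantly over $Ka$, approximate by polynomials, and average over $K$; the set of values is a linear subspace, hence closed. Since $\omega(a)$ itself commutes with $\tau(K_a)$, it follows that $\omega(a)$ is Hermitian.

By (2.2), $\omega(a)$ has the same eigenvalues as $S(x)^{1/2}\mathcal K(x)S(x)^{1/2}$. Hence $\omega(a)\ge0$. As $\mathcal K(x)$ is injective on the range of $S(x)$, Lemma 1.4(3) gives
$$\ker\omega(a)=\tau(g_x)^{-1}\mathcal N_x=\mathcal N_a.$$

Taking $\Psi=\mathrm{id}$ gives the exponential moment. Since $\|\omega\|\le\operatorname{Tr}\omega$, averaging over $K$ extends (2.6) to every $\Psi$. ∎

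For $\Psi=\mathrm{id}$ all integrands above are non-negative. So the same computation gives, for every $K$-invariant Borel function $f\ge0$,
$$\int f\operatorname{Tr}\omega\,d\nu=\int_\Omega\int_{\Omega_k}f\big((\ell(u)x)^{1/2}\big)\sum_j(v_j,v_j)_x\,e^{-\operatorname{tr}x}dm_k(x)\,d\sigma(u).\tag{2.7}$$

### 2.3. Square integrable holomorphic sections

From now on $\langle\cdot,\cdot\rangle$ also denotes the $L^2$-product defined by $\omega\,d\nu$. The space $\mathcal F=\mathcal F(\mathbb X,\mathcal E)$ is a Hilbert space with continuous evaluations, and it contains $\mathcal H$ isometrically.

The equality $\mathcal F=\mathcal H$ needs an argument, because $\mathcal E$ can have regular sections that are not in $\mathcal H_K$ (see Section 4). Put
$$\delta=\lambda-kd/2+(r-k+1)d/2.$$
If $k<r$, then $\delta\ge1$. If $k=r$, then $\delta=\lambda-(r-1)d/2>0$. Define
$$j=k\ \text{ if }\delta\ge1,\qquad j=r-1\ \text{ if }\delta<1.$$

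**Lemma 2.3.** Every $K$-finite $F\in\mathcal F$ extends to a section of the coherent sheaf associated with $\mathcal H_K$ over $V\setminus\overline{\mathbb X_{j-1}}$. Here $\mathbb X_{-1}=\emptyset$.

*Proof.* A $K$-finite holomorphic section is $K_{\mathbb C}$-finite, hence regular. This settles the case $j=k$. Assume now that $k=r$ and $0<\delta<1$.

Suppose $b>0$. Then the root system is simply laced and $d$ is even, so $\lambda\notin\mathbb Z$. No non-compact root is therefore integral for the lowest weight, and $\mathcal M$ is irreducible [H, §9.12]. So $\mathcal E$ is the trivial bundle with fibre $W$. Since $V\setminus\mathbb X_r$ has codimension $b+1\ge2$, the section $F$ is a polynomial.

Suppose $b=0$. By (1.8), $S(x)\,dm_r(x)$ is a constant multiple of
$$\tau(\ell(x))^{-1}S(e)\tau(\ell(x))^{-1}\Delta(x)^{-n/r}dx.$$
Replacing $u$ by $\ell(x)u$ in (2.1) gives
$$\mathcal K(x)=C\Delta(x)^{n/r}\tau(\ell(x))\mathcal K'(x)\tau(\ell(x)),\qquad \mathcal K'(x)=\int_\Omega\tau(\ell(u))^2e^{-\operatorname{tr}u^{-1}-(x|u)}du.$$
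For $x$ in a bounded set, $\mathcal K'(x)$ is bounded below by a positive constant.

Lebesgue measure $d\xi$ on $V$ is, up to a constant, the image of $dh\,dx$ under $(h,x)\mapsto hx^{1/2}$ [FK1, Ch. X]. So the density of $\omega\,d\nu$ with respect to $d\xi$ has the eigenvalues of a constant multiple of $\mathcal K'(x)S(e)$. Its non-zero eigenvalues are thus bounded away from zero on bounded sets. Hence $F$ is locally in $L^2(d\xi)$ on $V$ for the quotient metric on $W/\mathcal N_\xi$.

The $\mathcal P(V)$-module $\mathcal H_K$ is torsion-free, since it embeds in $\mathcal F$. It is therefore locally free in codimension one, and by equivariance on all of $\mathbb X_r\cup\mathbb X_{r-1}$. The quotient metric is continuous and non-degenerate there. A locally square integrable section has no pole along the hypersurface $\mathbb X_{r-1}$. ∎

**Lemma 2.4.** Let $j\ge1$. For every $\kappa$,
$$\int_{\mathbb X}a_j^{2s-2}(1+|\xi|)^\kappa\operatorname{Tr}\omega\,d\nu=O(s^{-2})\qquad(s\downarrow0).$$

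*Proof.* We use (2.7). The element $\ell(u)x$ has the same eigenvalues as the image of $u$ under the quadratic representation of $x^{1/2}$. That image dominates $u_rx$, where $u_r$ is the least eigenvalue of $u$. Hence $a_j^2\ge u_rx_j$, and the integral is bounded by a product of an integral over $u$ and an integral over $x$.

The first factor is $\int u_r^{s-1}(1+|u|)^\kappa d\sigma=O(1/s)$. For the second, (1.5) gives
$$\sum_i(v_i,v_i)_x\le C(1+|x|)^\kappa\prod_{i\le k}x_i^{\lambda-kd/2}.$$
By (1.1), it remains to integrate $x_j^{s-1}$ against
$$(1+|x|)^\kappa e^{-\operatorname{tr}x}\prod_ix_i^{\delta-1}\prod_{i<l}(x_i-x_l)^d.$$
If $j=k$ and $\delta\ge1$, the result is $O(1/s)$. If $j=r-1$, integration over $0<x_r<x_{r-1}$ leaves the power $x_{r-1}^{s+2\delta+d-2}$. This is integrable at zero uniformly in $s$, since $2\delta+d>1$. ∎

**Lemma 2.5.** Let $j\ge1$ and let $F\in\mathcal F$ be $K$-finite. For all $F'\in\mathcal M$, $q\in\mathcal P(V)$ and $z\in V$,
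$$\big\langle F,\ \bar q\,(B_z-(z|\xi))F'\big\rangle=0.$$

*Proof.* We first show that
$$\big\langle F,(B_z-(z|\xi))(\varphi F')\big\rangle=0,\qquad\varphi\in C_c^\infty(V\setminus\overline{\mathbb X_{j-1}}).\tag{2.8}$$
Antiholomorphic factors commute with $B_z$. If $F$ is a polynomial, the identity therefore holds for polynomials $\varphi(\xi,\bar\xi)$, by Theorem 2.2 and $B_z=E_z^*$. By Lemma 1.1 it then holds for all $\varphi\in C_c^\infty(V)$. In general, Lemma 2.3 gives $F=F_0/f$ locally, with $F_0,f$ polynomials and $f\neq0$. Replace $\varphi$ by $\varphi/\bar f$ and use a partition of unity.

Next we construct cut-offs. Let $N_j$ be the $j$-th elementary symmetric function of $a_1^2,\dots,a_r^2$. Its zero set is $\overline{\mathbb X_{j-1}}$, and $N_{j-1}\le CN_j/a_j^2$.

We have $N_j=\sum|p_i|^2$ for a basis $(p_i)$ of the $K$-type of signature $(1^j)$ in $\mathcal P(V)$ [FK2]. The operator $B_z^0$ maps this $K$-type into that of signature $(1^{j-1})$. Indeed, the two highest weights must differ by a weight of $V$, and no other signature of degree $j-1$ is possible. Hence
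$$|B_z^0N_j|\le C(N_jN_{j-1})^{1/2}\le CN_j/a_j.$$

At $\xi=\sum a_ic_i$, the holomorphic gradient of $N_j$ is $\zeta=\sum a_iN^{(i)}c_i$, where $N^{(i)}=\partial N_j/\partial(a_i^2)$. From $a_i^2N^{(i)}\le N_j$ and $N^{(i)}\le N_{j-1}$ we obtain
$$|\zeta|\le CN_j/a_j,\qquad |(\xi|\{\zeta,z,\zeta\})|\le CN_j^2/a_j.$$

Choose a smooth $\theta$ with $\theta=0$ on $[0,\frac13]$ and $\theta=1$ on $[\frac23,\infty)$. For $0<s<1$ put
$$\theta_s=\theta(N_j^s),\qquad A_s=\{\tfrac13\le N_j^s\le\tfrac23\}.$$
The three bounds above give
$$|\partial\theta_s|+|B_z^0\theta_s|\le Cs\,a_j^{-1}\mathbf 1_{A_s},\qquad\text{and}\qquad \mathbf 1_{A_s}\le Ca_j^{2s}(1+|\xi|)^\kappa .$$
By (1.3) and Lemma 2.4, the sections $\bar q\,\big(B_z(\theta_sF')-\theta_sB_zF'\big)$ are bounded in $L^2$ as $s\downarrow0$. They are supported in $A_s$, and $\mathbf 1_{A_s}\to0$ pointwise on $\mathbb X$. So their inner products with $F$ tend to zero.

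By the exponential moment of $\omega$, (2.8) remains valid for $\varphi=\bar q\,\theta_s$. Let $s\downarrow0$. ∎

**Theorem 2.6.** $\mathcal F(\mathbb X,\mathcal E)=\mathcal H$.

*Proof.* The $K$-finite vectors are dense in $\mathcal F\ominus\mathcal H$, so let $F$ be one of them. If $j=0$, Lemma 2.3 gives $F\in\mathcal H_K$, and hence $F=0$.

Let $j\ge1$. By Lemma 2.5 and induction on $\deg q$, we have $\langle F,\bar qF'\rangle=0$ for all $q\in\mathcal P(V)$ and $F'\in\mathcal M$. Choose a polynomial vanishing on $\mathbb X_{j-1}$ but not identically on $\mathbb X$. By Lemma 2.3, some power $q$ of it satisfies $qF\in\mathcal H_K$. Taking $F'=qF$ gives
$$\int|q|^2\langle\omega F,F\rangle\,d\nu=0.$$
So $F=0$. ∎

### 2.4. The reproducing kernel

Let $\mathcal H_m$ be the degree $m$ part of $\mathcal H_K$, and put $\mathsf D=\sum_\alpha E_{\epsilon_\alpha}B_{\epsilon_\alpha}$. The Casimir element of $\mathfrak g$ acts by a constant, so
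$$2\mathsf D=\sum_iY_i^2-\sum_\alpha H_{\epsilon_\alpha}-\mathrm{const}.$$
Here $(Y_i)$ is a suitably normalized orthogonal basis of $i\mathfrak k$ with $Y_1$ central, and $\sum_\alpha H_{\epsilon_\alpha}$ is central in $\mathfrak k_{\mathbb C}$. Thus $\mathsf D$ is a scalar on each $K$-type.

By irreducibility, $\mathsf D$ is positive definite on $\mathcal H_m$ for $m\ge1$. Since $Y_1$ acts on $\mathcal H_m$ by a non-constant affine function of $m$, there is $\varepsilon>0$ with $\mathsf D\ge\varepsilon m^2$ on $\mathcal H_m$.

**Theorem 2.7.** For $v\in W$, the series
$$\mathbb K_\eta v=\sum_{m=0}^\infty(\mathsf D^{-1}E_\eta)^mv\tag{2.9}$$
converges in $\mathcal F$, locally uniformly in $\eta\in V$. For $\eta\in\mathbb X$ and $v\in\mathcal N_\eta^\perp$,
$$\langle F,\mathbb K_\eta v\rangle=\langle F(\eta),v\rangle,\qquad F\in\mathcal F.$$
Hence $\mathbb K(\xi,\eta)v=(\mathbb K_\eta v)(\xi)$ is the reproducing kernel, and each $F\in\mathcal F$ lifts to an entire function $V\to W$.

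*Proof.* Since $E_\eta B_\eta\le|\eta|^2\mathsf D$, the map $\mathsf D^{-1}E_\eta:\mathcal H_{m-1}\to\mathcal H_m$ has norm at most $|\eta|/(m\sqrt\varepsilon)$. This proves convergence.

We have $(B_\eta F)(\eta)=(\mathsf DF)(\eta)$ in $\mathcal E_\eta$. For $F\in\mathcal H_m$, induction on $m$ gives
$$\langle F,(\mathsf D^{-1}E_\eta)^mv\rangle=\langle(B_\eta\mathsf D^{-1}F)(\eta),v\rangle=\langle F(\eta),v\rangle .$$
Theorem 2.6 extends the reproducing property to $\mathcal F$. The entire lift $\widetilde F$ is defined by $\langle\widetilde F(\eta),v\rangle=\langle F,\mathbb K_\eta v\rangle$ for all $\eta\in V$ and $v\in W$. ∎

This completes the proofs of Theorems A and B.

## 3. The Segal–Bargmann transform

Put $\Xi=\{x+R(x)y:x\in\Omega_k,\ y\in V_1\}$ and
$$d\rho(x+R(x)y)=\tau(\mathsf n_y)^*S(x)\tau(\mathsf n_y)\,d\gamma_x(y)\,dm_k(x).$$
By Lemma 1.4(3), the density of $\rho$ at $\xi$ has kernel $\mathcal N_\xi$. Let $\mathcal S$ be the Hilbert space of $\rho$-square integrable sections of $\mathcal E$ over $\Xi$ that are holomorphic on almost every fibre $x+R(x)V_1$. For tube type, $\Xi=\Omega_k$ and $\mathcal S$ is the full $L^2$-space.

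**Proposition 3.1.** The map $UF=e^{-\operatorname{tr}/2}\,(e^{-B_e}F)|_\Xi$ extends from $\mathcal H_K$ to a unitary operator $\mathcal H\to\mathcal S$.

*Proof.* It is isometric by (1.4) and (1.7). Suppose $f$ is orthogonal to its range. For each $F\in\mathcal M$, the measure $(f,F)_x\,e^{-\operatorname{tr}x/2}dm_k(x)$, defined through (1.7), has an exponential moment and annihilates polynomials. By Lemma 1.1 it vanishes.

So on almost every fibre, $f$ is orthogonal to all polynomial sections. After multiplication by $\tau(\mathsf n_y)$, which is polynomial in $y$ with polynomial inverse, the fibre is a classical vector-valued Fock space. Polynomials are dense there, so $f=0$. ∎

The representation $U\pi U^{-1}$ is the Schrödinger model. In it, $X\in\mathfrak g$ acts by the differential operator of Section 1.2 belonging to the Cayley transform
$$e^{-\frac12\operatorname{ad}E_e}e^{-\operatorname{ad}B_e}X.$$

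*Proof of Theorem C.* Let $\eta\in\mathbb X$ and $v\in\mathcal N_\eta^\perp$. Write $\mathbb K^m$ for the degree $m$ term of $\mathbb K_\eta v$. The reproducing property and $B_e=E_e^*$ give $B_e\mathbb K^m=\overline{\operatorname{tr}\eta}\;\mathbb K^{m-1}$. Hence
$$U\mathbb K^m=e^{-\operatorname{tr}/2}\sum_{i=0}^m\frac{(-\overline{\operatorname{tr}\eta})^i}{i!}\,\mathbb K^{m-i}.$$
The sum over $m$ converges both in $\mathcal S$ and pointwise. Therefore
$$U\mathbb K_\eta v=e^{-\overline{\operatorname{tr}\eta}}\,e^{-\operatorname{tr}/2}\,\mathbb K_\eta v|_\Xi .$$
For $f\in\mathcal S$ we obtain
$$\langle(U^{-1}f)(\eta),v\rangle=\langle f,U\mathbb K_\eta v\rangle_{\mathcal S}=\langle\mathbb Bf(\eta),v\rangle ,$$
and the integral converges by Cauchy–Schwarz. Thus $\mathbb B=U^{-1}$. ∎

## 4. Examples

**Scalar type.** Let $W=\mathbb C$. Then $S\,dm_k$ is the Riesz measure of parameter $\lambda$, and
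$$\mathcal K(x)=\Gamma_\Omega(n/r)^{-1}\int_\Omega e^{-\operatorname{tr}u-(x|u^{-1})}\Delta(u)^{b-\lambda}\,du.$$
For $b=0$ this is, up to a constant, the K-Bessel function used in [M]. For $k=1$ we have $\mathsf D=m(m+\lambda-1)$ on $\mathcal H_m$, so
$$\mathbb K(\xi,\eta)={}_0F_1(\lambda;(\xi|\eta)).$$
Rescaling the Fock variable by $\frac12$ and the Schrödinger variable by $2$ recovers the kernel and the transform of [HKMØ].

**A singular representation of $SU(n,1)$, $n\ge2$.** Take $W=\mathbb C^n$, with $H_e$ having eigenvalues $2,1,\dots,1$. Then $\mathcal H_K$ is isomorphic, as a $\mathcal P(V)$-module, to the maximal ideal of the origin, and $\mathcal E$ is a line bundle on $\mathbb C^n\setminus\{0\}$.

The measure $S\,dm_1$ is $x\,dx$ times the projection onto the first coordinate, and
$$\mathcal K(x)_{11}=\frac1{\Gamma(n)}\int_0^\infty\Big(\frac1{u^2}+\frac{n-1}{xu}\Big)e^{-u-x/u}u^{n-1}du.$$
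Hence
$$\int|\xi|^{2m}\operatorname{Tr}\omega\,d\nu=\frac{\Gamma(m+1)\Gamma(m+n+1)}{\Gamma(n)},\qquad m>-1.$$
The constant $1\in\mathcal P(V)$ defines a regular section of $\mathcal E$ that is not in $\mathcal H_K$. Its squared norm is the integral for $m=-1$, which diverges, as Theorem 2.6 requires.
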